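# Anomaly free multiple commutators in Smolin's $G\to0$ limit of 4d Euclidean Gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the charge network representation of Smolin's $U(1)^3$ model on a $C^k$ Cauchy slice, Varadarajan constructed products of up to $k-1$ Hamiltonian constraints whose single commutators are anomaly free. We treat multiple commutators. We first show that his operators are anomalous at fourth order: an explicit sum of fourfold Poisson brackets vanishes, while the corresponding sum of commutators does not. We then construct new operators in the same representation, as continuum limits of discrete approximants, for which (a) every nested commutator of up to $k-1$ constraints equals the quantized nested Poisson bracket, (b) the commutators obey exactly the linear relations obeyed by the brackets, (c) the states may have any number of vertices, and (d) diffeomorphism covariance holds without a metric label or preferred coordinates.

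## 1. Introduction

A generally covariant dynamics for Loop Quantum Gravity (LQG) should represent the constraint algebra without anomalies. Smolin's weak coupling limit [2] is a standard test of this requirement, because its algebra has the structure functions of Euclidean gravity.

Building on [3], Varadarajan [1] defined products of up to $k-1$ Hamiltonian constraints on distributions over charge networks. He showed that commutators of adjacent pairs in such a product are anomaly free. His states have one nondegenerate vertex and carry a metric label, and the approximant to each constraint depends on its position in the product. Commutators of commutators were left open.

Later work has not settled this question in the charge network representation. Reference [4] treats multivertex states of $SU(2)$ Euclidean gravity, for the commutator of two constraints and again with a metric label. Reference [5] concerns propagation. Thiemann [6] represents the constraint algebroid of the model by replacing charge networks with smooth form factors, and has also studied Fock representations [7]. Both approaches change the kinematics.

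Here we keep the kinematics of [1] and obtain two results.

1. The operators of [1] have an anomaly in the fourfold commutator. This is consistent with the single commutator theorem of [1], but shows that it cannot be extended with those operators.
2. On a new domain of multivertex states, new operators represent all nested Poisson brackets of up to $k-1$ constraints, faithfully and covariantly. The commutator of two Hamiltonian constraints closes on the generator of ordinary diffeomorphisms.

The anomaly arises because the factor $q^{-1/3}$ acts as a constant in the product formula of [1], whereas classically it evolves. We therefore let the electric field at a vertex evolve. We use vertices whose edges determine their own regulating coordinates, and hence a jet of the electric field. The Hamiltonian constraint then acts as the classical flow of this jet plus a quaternionic Dirac operator.

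Electric shifts, charge flips, density weight $4/3$, and the use of fine structure below the regulator scale come from [1,3]. Vertex smooth distributions are due to Lewandowski and Marolf [8], and vertex moduli to Grot and Rovelli [9]. The bracket of field dependent parameters goes back to Bergmann and Komar [10]. The electric field evolves by the equations for half flat metrics of [11], and our Dirac operator is the Fueter operator of a divergence free frame [12]. That covariant field equations represent hypersurface deformations is the principle of [13].

The layout is as follows. Section 2 sets up the model and section 3 exhibits the anomaly. Sections 4–6 construct the vertices, the approximants and the continuum limit. Sections 7 and 8 prove anomaly freedom and covariance. Section 9 states the main theorem, and section 10 discusses its scope.

**Notation and Conventions.** The slice $\Sigma$ is closed, oriented and $C^k$ semianalytic [14], with $k\ge5$ arbitrary. Lapses and shifts are $C^{k-1}$. Internal indices are $i,j,l$ and spatial indices are $a,b,d$. Push forward is $\phi_*$ and pull back is $\phi^*$. The quaternions $\mathbb H$ have units $I_i$, with $I_iI_j=-\delta_{ij}+\epsilon^{ijl}I_l$, and Euclidean inner product $\langle\,,\rangle$. The complex unit $\mathrm i$ commutes with them.

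## 2. Essential Background

### 2.1 Classical theory

The conjugate variables are $A^i_a$ and $E^a_i$, with $\det E>0$. We impose the Gauss law $\partial_aE^a_i=0$ throughout.

Let $J^r$ be the bundle of $r$-jets of such electric fields, and set $J^{-1}=\Sigma$. On jets, $\partial_a$ denotes the total derivative. A *parameter of length* $L$, where $1\le L\le k-1$, is a pair $\alpha=(n,\xi)$ of $C^{k-L}$ functions on $J^{L-1}$ that are invariant under constant internal rotations. Here $n$ is a density of weight $-1$ and $\xi$ is a vector. Define

$$C[\alpha]=\int\Big(\tfrac12 n\,\epsilon^{ijl}E^a_iE^b_j+\xi^aE^b_l\Big)F^l_{ab}=-\int A^l_b\,\delta_\alpha E^b_l, \tag{2.1}$$

$$\delta_\alpha E_l=X_nE_l+\mathcal L_\xi E_l,\qquad X_nE^b_l=\epsilon^{ijl}\partial_a(nE^a_iE^b_j).$$

We extend $\delta_\alpha$ to functions of jets as a derivation that commutes with $\partial_a$. The constraints of [1] have length one:

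$$H[N]=C[(N(\det E)^{-1/3},0)],\qquad D[\xi]=C[(0,\xi)].$$

For $\beta=(m,\eta)$, put $g^{ab}=E^a_iE^b_i$, $\varpi_a=m\partial_an-n\partial_am$, $\varpi^a=g^{ab}\varpi_b$, and

$$[\![\alpha,\beta]\!]=\big(\mathcal L_\xi m-\mathcal L_\eta n,\ [\xi,\eta]^a+\varpi^a\big)-\delta_\alpha\beta+\delta_\beta\alpha. \tag{2.2}$$

Lengths add under this bracket.

**Claim 1.** We have $[\delta_\alpha,\delta_\beta]=-\delta_{[\![\alpha,\beta]\!]}$ and $\{C[\alpha],C[\beta]\}=C[[\![\alpha,\beta]\!]]$. Moreover, $C[\alpha]$ vanishes identically only if $\alpha=0$.

*Proof.* The last two terms of (2.2) account for the variation of the parameters, so we may take the parameters to be field independent. The terms involving $\xi$ or $\eta$ then follow from covariance. For the remaining term, set $\mathbf E^a=E^a_iI_i$. Then

$$\mathbf E^a\mathbf E^b=-g^{ab}+\tfrac12[\mathbf E^a,\mathbf E^b],\qquad X_n\mathbf E^b=\tfrac12\partial_a\big(n[\mathbf E^a,\mathbf E^b]\big),$$

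and

$$\mathbf Y^b:=mX_n\mathbf E^b-nX_m\mathbf E^b=\tfrac12\varpi_a[\mathbf E^a,\mathbf E^b]. \tag{2.3}$$

The Jacobi identity and the vector triple product give

$$[X_n,X_m]\mathbf E^b=\tfrac12\partial_a\big([\mathbf Y^a,\mathbf E^b]+[\mathbf E^a,\mathbf Y^b]\big)=\tfrac14\partial_a\big(\varpi_d[\mathbf E^d,[\mathbf E^a,\mathbf E^b]]\big)=\partial_a(\varpi^b\mathbf E^a-\varpi^a\mathbf E^b).$$

This is $-\mathcal L_\varpi\mathbf E^b$, as required. Since (2.1) is linear in $A$, the Poisson bracket equals $\int A\cdot[\delta_\alpha,\delta_\beta]E$. The last assertion is proved in Appendix C. ∎

Thus every nested Poisson bracket is $C[\alpha]$ for a unique parameter $\alpha$, which collects its structure functions.

### 2.2 Quantum kinematics

A gauge invariant charge net is a triple $c=(c_1,c_2,c_3)$ of integer 1-cycles, each made of finitely many semianalytic edges. The state $|c\rangle$ has wave function $h_c(A)=\exp\big(\mathrm i\sum_l\oint_{c_l}A^l\big)$. The operator $\hat E_l$ multiplies it by $\hbar$ times the current $c_l$. Diffeomorphisms, taken to preserve orientation, act by $\hat U(\phi)|c\rangle=|\phi_*c\rangle$. An element $\Psi$ of the algebraic dual is an arbitrary function $c\mapsto(\Psi|c\rangle$.

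The charge flips are the quarter turns

$$(R_i^\pm c)_l=\delta_{il}c_i\pm\epsilon^{ijl}c_j\qquad(\text{no sum on } i).$$

They act on $E_l$ in the same way. They also act on $\mathbb H$ as orthogonal automorphisms, by rotating the imaginary part. In particular $R_i^\pm$ fixes $I_i$.

## 3. An Anomaly in the Fourfold Commutator

Denote the Hamiltonian constraint of [1] by $\hat H'$. For a basis state $\Psi_f$ and a charge net $c$ in its Bra Set, the product formula in section 12 of [1] reads

$$(\Psi_f|\hat H'[N_1]\hat H'[N_2]\hat H'[N_3]\hat H'[N_4]|c\rangle=\sum_Iw_I\,\big(Y_4Y_3Y_2Y_1\,f\|V_I\|\big)(v),\qquad Y_r=N_rV_I^a\partial_a. \tag{3.1}$$

Here $v$ is the vertex of $c$ and $V_I$ is its $I$th edge direction, extended as a constant in the reference chart. The norm is that of the metric label. The weights $w_I$ are positive and independent of $f$ and of the lapses.

Let $z$ be a coordinate of that chart with $V_I^z\neq0$ for some $I$. Let $\theta$ be a cutoff function in the chart that equals one near $v$, and set $N^{(r)}=\theta z^r$. With $\bar z=(z_1+z_2)/2$, define coefficients $P_\sigma$ by

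$$P=(z_1-z_2)(z_4-\bar z)(z_3+2z_4-3\bar z)=\sum_\sigma P_\sigma\,z_1^{\sigma_1}z_2^{\sigma_2}z_3^{\sigma_3}z_4^{\sigma_4}.$$

**Claim 2.** The identity

$$\sum_\sigma P_\sigma\Big\{H[N^{(\sigma_4)}],\big\{H[N^{(\sigma_3)}],\{H[N^{(\sigma_1)}],H[N^{(\sigma_2)}]\}\big\}\Big\}=0 \tag{3.2}$$

holds everywhere on the Gauss surface. The same sum of commutators of the $\hat H'$ is nonzero.

*Proof.* By (2.2), each term in the parameter of a fourfold bracket contains exactly three derivatives. The polynomial $P$ is a translation invariant homogeneous cubic, so it vanishes on the diagonal together with its first and second derivatives. Hence only terms in which all three derivatives act on $P$ survive in (3.2).

We may therefore drop $\theta$ and take $E$ to be constant. After an internal rotation and a linear change of coordinates that only rescales $z$, we have $E_i=\partial_i$, with $z$ the third coordinate.

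It thus suffices to work with the fields

$$E_3=\partial_z,\qquad E_1+\mathrm iE_2=e^{\lambda(z)+\mathrm i\vartheta(z)}(\partial_x+\mathrm i\partial_y).$$

This family is preserved by $z$-dependent parameters $(n,\xi\partial_z)$. Writing such a parameter as $\alpha=\xi+\mathrm in$, we find

$$\delta_\alpha\lambda=\xi'+\xi\lambda'-n\vartheta',\qquad\delta_\alpha\vartheta=n'+n\lambda'+\xi\vartheta',\qquad[\![\alpha,\beta]\!]=\alpha\beta'-\beta\alpha'-\delta_\alpha\beta+\delta_\beta\alpha.$$

The parameter of $H[N_r]$ is $\alpha_r=\mathrm i\rho N_r$, where $\rho=e^{-\gamma\lambda}$ and $\gamma=2/3$. With $\omega=N_2N_1'-N_1N_2'$,

$$[\![\alpha_1,\alpha_2]\!]=\zeta:=\rho^2\omega,\qquad[\![\alpha_3,\zeta]\!]=\mathrm i\rho\big((1-\gamma)N_3\zeta'-N_3'\zeta\big)-2\gamma\rho^3N_3\,\omega\,\vartheta'.$$

At $\lambda=\vartheta=0$ the second expression equals $\mathrm iK$, where $K=(1-\gamma)N_3\omega'-N_3'\omega$. At this field we also have $\delta_{\alpha_4}\lambda=0$, $\delta_{\alpha_4}\vartheta=N_4'$ and $\delta_{\mathrm iK}\rho=0$. The fourfold bracket there is

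$$B_\gamma=KN_4'-N_4K'+2\gamma N_3\,\omega N_4''.$$

On $P$ we may replace $\partial_1+\partial_2$ by $-\partial_3-\partial_4$. This gives

$$B_\gamma(P)=-2(\partial_1-\partial_2)\big[(2-\gamma)\partial_3\partial_4+(1-2\gamma)\partial_4^2\big]P=-12(2-3\gamma).$$

The result vanishes at $\gamma=2/3$, which proves (3.2).

At $\gamma=0$, the expression $B_\gamma$ is the fourfold Lie bracket of the vector fields $N_r\partial_z$, and $B_0(P)=-24$. Equation (3.1) reverses the order of the factors, which contributes a sign. The amplitude of the sum of commutators is therefore

$$24\sum_Iw_I\,(V_I^z)^3\,V_I^a\partial_a\big(f\|V_I\|\big)(v).$$

Choose $f>0$ with $f(v)=1$ and $df(v)=\tau\,dz$. The amplitude is affine in $\tau$, with slope $24\sum_Iw_I(V_I^z)^4\|V_I\|>0$. So it is nonzero for all but one value of $\tau$. ∎

No ordering or regularization of the structure functions can remove this anomaly, since the function to be quantized is zero.

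## 4. Vertices with Intrinsic Regulating Coordinates

On $\mathbb R^3$ define

$$Q(y)=(0,0,(y^1)^2),\qquad\chi(y)=y+Q(y),\qquad\mathcal A=\{(1,r,r'):r,r'=0,\dots,k+1\}.$$

The *model star* $S$ has two edges for each $w\in\mathcal A$: the ray $tw$ and the parabola $\chi^{-1}(tw)$, with $0\le t\le\frac12$. These edges meet only at the origin.

Give the edges outgoing integer charges $q_e$ that have distinct nonzero absolute values and satisfy

$$\sum_eq_e=0,\qquad\mathsf b:=\sum_eq_e\hat e\ne0,$$

where $\hat e$ is the unit tangent at the origin. Such charges exist, since only finitely many proper subspaces of the hyperplane $\sum q_e=0$ must be avoided.

A 1-cycle *has a star at* $x$ if its germ at $x$ is $\mu\,\phi_*S$, for a nonzero integer $\mu$ and a $C^k$ local diffeomorphism $\phi$ with $\phi(0)=x$. The *field* of the star is $\phi_*(\mu\mathsf b)$, where $\mathsf b$ is regarded as a constant vector density. This field is divergence free.

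**Claim 3.** The germ determines $\mu$ and the $(k-2)$-jet of the field at $x$.

The proof is in Appendix A.

The field is the regulated electric flux of the cycle. Indeed, in the chart $\phi^{-1}$, the average of $\hat E$ over the ball of radius $\varepsilon$ has eigenvalue

$$\frac{3\hbar}{4\pi\varepsilon^2}\big(\mu\mathsf b+O(\varepsilon)\big).$$

We extend the leading term as a constant in this chart, as [1] does in its reference chart. The prefactor $3\hbar/4\pi\varepsilon^2$ cancels from the electric shift $N(\det E)^{-1/3}E_i$ and from the structure functions. This cancellation is special to density weight $4/3$.

A vertex of a charge net is *active* if all three cycles have a star there and their three fields have positive determinant. An active vertex carries two pieces of data:

- the jet $\mathsf j\in J^{k-2}$ of the three fields;
- a spin label $u\in\{\pm1,\pm I_1,\pm I_2,\pm I_3\}$, which is the image under a fixed bijection of $\mu$ mod 8 for the star of $c_1$.

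Diffeomorphisms push $\mathsf j$ forward and preserve $u$. Both diffeomorphisms and charge flips preserve the property of being active.

**Claim 4 (surgery).** Let $c$ be a charge net, let $(\mathsf j,u)$ be any data at a point $x$, and let $\varepsilon>0$. There are a coordinate ball around $x$, of radius less than $\varepsilon$ and containing no other vertex of $c$, and a charge net $c'$ that agrees with $c$ outside the ball, such that:

(i) $x$ is the only active vertex of $c'$ in the ball, and its data are $(\mathsf j,u)$;

(ii) $\big|\oint_{c'_l-c_l}A^l\big|\le\varepsilon\sup|F^l|$ for every connection and each $l$.

The proof is in Appendix B.

## 5. Discrete Constraint Action

Fix a parameter $\alpha=(n,\xi)$ of length $L$ and a charge net $c$. Around each vertex $v$ choose a coordinate ball $B_v$ in which the graph consists of disjoint arcs leaving $v$. Take the balls to be disjoint. Choose a semianalytic $C^k$ cutoff $\theta$, supported in $B_v$ and equal to one near $v$.

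Suppose first that $v$ is active, with data $(\mathsf j,u)$. Let $E$ be the polynomial field of degree at most $k-2$ with jet $\mathsf j$, and evaluate $n$ and $\xi$ on $E$. Define:

- $Z_i=\theta\,(nE_i)(v)$ for $i=1,2,3$, the regulated quantum shifts;
- $Z_0$, equal to $\theta$ times the Taylor polynomial of $\xi$ at $v$ of degree $k-1-L$;
- $W$, the Taylor polynomial of $X_nE$ at $v$ of degree $k-2-L$. It is divergence free, and we set it to zero if this degree is negative.

For small real $t\neq0$ the maps

$$\phi^0_t(y)=y+tZ_0(y),\qquad\phi^i_t(y)=y+tZ_i(y)+t^2\theta(y)\,o^i_t$$

are semianalytic diffeomorphisms supported in $B_v$. The vector $o^i_t$, with $|o^i_t|\le1$, is chosen so that $x^i_t=\phi^i_t(v)$ lies off the graph of $c$.

We define three kinds of children of $c$.

**(a) Flipped children $c^{i\pm}_t$.** Form the deformed net

$$c+\phi^i_{t*}(R_i^\pm c)-R_i^\pm c,$$

as in [1]. Then apply Claim 4 at $x^i_t$, with $\varepsilon=t^2$ and data

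$$\big(R_i^\pm\,j_{x^i_t}E,\ \ I_i\,R_i^\pm(u)\big).$$

Here $j_xE$ is the $(k-2)$-jet of $E$ at $x$.

**(b) The displaced child** $c^0_t=\phi^0_{t*}c$.

**(c) The evolved child $c^W_t$.** Apply Claim 4 to $c$ at $v$, with $\varepsilon=t^2$ and data $\big(j_v(E-tW),u\big)$.

At an inactive vertex, form (a) and (b) without surgery and set $c^W_t=c$. Any regulated shifts may be used there, for example those of [1].

The approximant is

$$\hat C_t[\alpha]|c\rangle=\frac{\hbar}{2\mathrm it}\sum_v\big(|c,v;t\rangle-|c,v;-t\rangle\big), \tag{5.1}$$

$$|c,v;t\rangle=\sum_i\Big(\tfrac34|c^{i+}_t\rangle+\tfrac14|c^{i-}_t\rangle\Big)+|c^0_t\rangle+|c^W_t\rangle.$$

**Claim 5.** For every $C^2$ connection $A$,

$$(\hat C_t[\alpha]h_c)(A)=\hbar\,h_c(A)\sum_v\Big[\tfrac12\epsilon^{ijl}\!\int_{c_j}\!\iota_{Z_i}F^l+\sum_l\int_{c_l}\!\iota_{Z_0}F^l+\sum_i\int_{c_i}\!\iota_{Z_i}F^i\Big]+O(t). \tag{5.2}$$

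*Proof.* Displacing a cycle $\Gamma$ by $y+tZ+O(t^2)$ changes $\oint_\Gamma A$ by $t\int_\Gamma\iota_ZF+O(t^2)$. By Claim 4(ii), each surgery changes it by $O(t^2)$. Expand the holonomies in (5.1) and use

$$\big(\tfrac34R_i^+c+\tfrac14R_i^-c\big)_l=\delta_{il}c_i+\tfrac12\epsilon^{ijl}c_j.\qquad∎$$

The first two terms of (5.2) are (2.1), with the shifts replaced by their regulated eigenvalues and the remaining $E$ replaced by $\hbar c$. The third corresponds to $\sum_i\int nE^a_iE^b_iF^i_{ab}$, which vanishes identically; a multiple of it is also added in [1]. Thus (5.1) is an approximant to the constraint in the sense of section 2.3 of [1].

## 6. The Domain of States and the Continuum Limit

For $0\le s\le k-1$, let $\mathcal W_s$ be the space of sequences $\psi=(\psi_p)_{p\ge0}$ with the following properties.

1. $\psi_p$ is a $C^{k-1-s}$ function of $p$ points of $J^{s-1}$ lying over distinct points of $\Sigma$, with values in $\mathbb C\otimes\mathbb H^{\otimes p}$.
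2. Permuting the arguments permutes the tensor factors.
3. Applying $R_i^\pm$ to one argument has the effect of applying $R_i^\pm$ to the corresponding tensor factor.

If $c$ has exactly $p$ active vertices, with data $(\mathsf j_1,u_1),\dots,(\mathsf j_p,u_p)$, set

$$(\Psi_\psi|c\rangle=\big\langle u_1\otimes\dots\otimes u_p,\ \psi_p(\mathsf j_1,\dots,\mathsf j_p)\big\rangle. \tag{6.1}$$

Let $\mathcal D_s$ be the space of these distributions, so that $\mathcal D_0\subset\mathcal D_1\subset\dots\subset\mathcal D_{k-1}$. The states in $\mathcal D_0$ are labelled by scalar functions of the vertex positions.

By Claim 4, all data occur. Since the spin labels span $\mathbb H$, the map $\psi\mapsto\Psi_\psi$ is injective.

For functions of a single jet, define

$$\mathcal O_\alpha=\mathbf V^a_\alpha\,\partial_a-\delta_\alpha,\qquad\mathbf V^a_\alpha=\xi^a-n\mathbf E^a, \tag{6.2}$$

where quaternions multiply from the left. For $p$ arguments, let $\mathcal O_\alpha$ be the sum of (6.2) over the $p$ slots.

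This operator involves at most $s$ derivatives of $\alpha$ and one derivative of $\psi$. It preserves property 3, because $\delta_\alpha$ commutes with internal rotations and $\mathbf V_\alpha(RE)=R\,\mathbf V_\alpha(E)$. Hence $\mathcal O_\alpha$ maps $\mathcal W_s$ into $\mathcal W_{s+L}$.

**Claim 6.** If $\psi\in\mathcal W_s$ and $s+L\le k-1$, then for every charge net $c$,

$$(\Psi_\psi|\hat C[\alpha]|c\rangle:=\lim_{t\to0}(\Psi_\psi|\hat C_t[\alpha]|c\rangle=\frac\hbar{\mathrm i}\,(\Psi_{\mathcal O_\alpha\psi}|c\rangle. \tag{6.3}$$

*Proof.* We first locate the active vertices of the children at $v$. Nothing changes outside $B_v$.

In (a), before surgery, the $i$th cycle is $\phi^i_{t*}c_i$. In $B_v$ this cycle is at most bivalent away from $x^i_t$, so no other point of $B_v$ is active. The germ of the child at $x^i_t$ is a flipped diffeomorphic image of the germ of $c$ at $v$.

Consequently, if $v$ is inactive, none of its children has an active vertex in $B_v$. Their amplitudes all equal $(\Psi_\psi|c\rangle$ and cancel in (5.1). If $v$ is active, each child has exactly one active vertex in $B_v$, by Claim 4(i). So only the slot of $v$ changes, and we suppress the other slots.

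For (a), write $R=R_i^\pm$ and $x=x^i_t$. Property 3 and $R(I_i)=I_i$ give

$$(\Psi_\psi|c^{i\pm}_t\rangle=\big\langle R(I_iu),R\,\psi(j_xE)\big\rangle=-\big\langle u,I_i\,\psi(j_xE)\big\rangle.$$

Since $x=v+t\,(nE_i)(v)+O(t^2)$ and the two weights sum to one, these children contribute $-(\hbar/\mathrm i)\langle u,n\mathbf E^a\partial_a\psi\rangle$.

In (b), the vertex moves with velocity $\xi(v)$ and the field changes at the rate $-\mathcal L_{Z_0}E$. The fields $Z_0$ and $\xi$ agree to order $k-1-L\ge s$ at $v$. The contribution is therefore $(\hbar/\mathrm i)\langle u,(\xi^a\partial_a-\delta_{(0,\xi)})\psi\rangle$.

In (c), $W$ agrees with $X_nE$ to order $k-2-L\ge s-1$. The contribution is $-(\hbar/\mathrm i)\langle u,\delta_{(n,0)}\psi\rangle$.

These three contributions add up to (6.2). ∎

The limit does not depend on the charts, balls, cutoffs or surgeries. In particular, subsequently shrinking the balls $B_v$ changes nothing.

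Products are defined as in [1], by removing the regulators one at a time from the left. Each approximant produces a finite linear combination of charge nets, so Claim 6 can be iterated:

$$\lim_{t_r\to0}\cdots\lim_{t_1\to0}(\Psi_\psi|\hat C_{t_1}[\alpha_1]\cdots\hat C_{t_r}[\alpha_r]|c\rangle=\Big(\frac\hbar{\mathrm i}\Big)^r(\Psi_{\mathcal O_{\alpha_r}\cdots\mathcal O_{\alpha_1}\psi}|c\rangle. \tag{6.4}$$

This holds whenever the total length is at most $k-1-s$. The same operator is used at every position in the product.

## 7. Anomaly Free Multiple Commutators

**Claim 7.** If $\alpha,\beta$ have lengths $L,L'$ and $s+L+L'\le k-1$, then $[\mathcal O_\alpha,\mathcal O_\beta]=\mathcal O_{[\![\alpha,\beta]\!]}$ on $\mathcal W_s$.

*Proof.* Operators in different slots commute, so we consider one slot. The second order part of $[\mathbf V^a_\alpha\partial_a,\mathbf V^b_\beta\partial_b]$ is $nm[\mathbf E^a,\mathbf E^b]\partial_a\partial_b$, which vanishes by antisymmetry. Since $\delta_\alpha$ commutes with $\partial_a$, Claim 1 gives

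$$[\mathcal O_\alpha,\mathcal O_\beta]=(\mathbf T_1^b-\mathbf T_2^b)\partial_b-\delta_{[\![\alpha,\beta]\!]},$$

where

$$\mathbf T_1=\mathbf V_\alpha^a\partial_a\mathbf V_\beta-\mathbf V_\beta^a\partial_a\mathbf V_\alpha,\qquad\mathbf T_2=\delta_\alpha\mathbf V_\beta-\delta_\beta\mathbf V_\alpha.$$

The part of $\mathbf T^b_1$ that is bilinear in $n$ and $m$ is $-\varpi_a\mathbf E^a\mathbf E^b$. By (2.3) this equals $\varpi^b-\mathbf Y^b$. Therefore

$$\mathbf T_1=[\xi,\eta]+\varpi-\mathcal L_\xi(m\mathbf E)+\mathcal L_\eta(n\mathbf E)-\mathbf Y,$$

$$\mathbf T_2=\mathbf V_{\delta_\alpha\beta-\delta_\beta\alpha}-m\mathcal L_\xi\mathbf E+n\mathcal L_\eta\mathbf E-\mathbf Y.$$

The terms $\mathbf Y$ cancel in the difference, which is

$$[\xi,\eta]+\varpi-(\mathcal L_\xi m-\mathcal L_\eta n)\mathbf E-\mathbf V_{\delta_\alpha\beta-\delta_\beta\alpha}=\mathbf V_{[\![\alpha,\beta]\!]}.\qquad∎$$

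Combining Claim 7 with (6.4), we obtain on $\mathcal D_s$

$$\big[\hat C[\alpha],\hat C[\beta]\big]=\mathrm i\hbar\,\hat C\big[[\![\alpha,\beta]\!]\big]. \tag{7.1}$$

This identity allows field dependent parameters, so it can be iterated. By induction on the number of constraints, every nested commutator of $r$ constraints equals $(\mathrm i\hbar)^{r-1}\hat C[\alpha]$, where $C[\alpha]$ is the corresponding nested Poisson bracket.

The representation is faithful. For a function $f$ of one vertex position,

$$\mathcal O_\alpha f=(\xi^a-nE^a_iI_i)\,\partial_af.$$

This vanishes for all $f$ only if $\alpha=0$. By Claim 1, $\hat C[\alpha]$ therefore vanishes on $\mathcal D_0$ exactly when $C[\alpha]$ vanishes. In particular, (3.2) now holds in the quantum theory.

The structure functions act first, through their eigenvalues. To see this, note that (6.2) depends on $\alpha$ only through the $s$-jets of the fields $n$ and $\xi$ at the active vertices. Given $c$, choose an ordinary lapse $N_c$ and shift $\xi_c$ that reproduce these jets. Then

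$$(\Psi|\hat C[\alpha]|c\rangle=(\Psi|\big(\hat H[N_c]+\hat D[\xi_c]\big)|c\rangle. \tag{7.2}$$

For $[\hat H[N],\hat H[M]]$ we have $N_c=0$, and $\xi_c$ has the jets of

$$(\det E)^{-2/3}E^a_iE^b_i\,(M\partial_bN-N\partial_bM).$$

Here $E$ is the flux field of section 4, so the structure function is positive definite at each active vertex.

## 8. Diffeomorphism Covariance

The active vertices of $\phi_*c$ are the images of those of $c$, with data $(\phi_*\mathsf j,u)$. Hence

$$(\Psi_\psi|\hat U(\phi)=(\Psi_{\psi\circ\phi_*}|.$$

The map that $\phi$ induces on $J^{s-1}$ is $C^{k-s}$, so each $\mathcal D_s$ is preserved. The operator (6.2) is chart independent and involves no background structure. It follows that

$$\hat U(\phi)^\dagger\hat H[N]\hat U(\phi)=\hat H[\phi^*N],\qquad\hat U(\phi)^\dagger\hat D[\xi]\hat U(\phi)=\hat D[\phi^*\xi]. \tag{8.1}$$

Finally, let $\phi_t$ be a family of semianalytic diffeomorphisms with $\phi_0=\mathrm{id}$ and initial velocity $\xi$, whose $s$-jets are differentiable in $t$. The computation for child (b) in Claim 6 gives

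$$(\Psi|\hat D[\xi]|c\rangle=\frac\hbar{\mathrm i}\,\frac{d}{dt}\Big|_{t=0}(\Psi|\hat U(\phi_t)|c\rangle. \tag{8.2}$$

So $\hat D$ generates the kinematical diffeomorphisms.

## 9. Summary of Results

**Theorem.** Let $\Sigma$ be $C^k$ semianalytic, with $k\geq5$. The algebraic dual of the span of charge networks contains diffeomorphism invariant subspaces $\mathcal D_0\subset\dots\subset\mathcal D_{k-1}$, with states of any number of active vertices, on which the following hold.

1. For $s\le k-2$, the approximants (5.1) to the density $4/3$ Hamiltonian constraint and to the diffeomorphism constraint have regulator independent limits $\mathcal D_s\to\mathcal D_{s+1}$. On $\mathcal D_s$, the continuum limit of any product of up to $k-1-s$ constraints exists and is the composition of these maps.
2. Every nested commutator of $r\le k-1-s$ constraints equals $(\mathrm i\hbar)^{r-1}$ times the operator $\hat C[\alpha]$ of the corresponding nested Poisson bracket.
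3. A real linear combination of nested commutators of up to $k-1$ constraints, each divided by its factor $(\mathrm i\hbar)^{r-1}$, vanishes on $\mathcal D_0$ if and only if the same combination of Poisson brackets vanishes on the Gauss surface.
4. The constraints are diffeomorphism covariant, and $\hat D$ generates the kinematical diffeomorphisms.

By Claim 2, the operators of [1] do not have property 3.

## 10. Discussion

**(1) Freedom in the approximant.** The criterion (5.2), like that of [1], does not restrict changes of the graph far below the regulator scale. Reference [1] uses this freedom for kinks and cone angles. We use it for the spin label and for the evolved child (c), which supplies the term that cancels $\mathbf Y$ in Claim 7. The weights $3/4$ and $1/4$ are fixed by two conditions: (5.2) fixes their difference, and closure fixes their sum. We do not claim that the resulting dynamics is unique.

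**(2) Relation to the domain of [1].** Our domain replaces that of [1] rather than containing it. Both are sensitive only to special vertices. We evaluate $q^{-1/3}$ on the averaged flux, which varies continuously with the vertex moduli, instead of using the discrete volume eigenvalue.

**(3) The bound on the number of constraints.** The bound $k-1$ is the same as in [1] and reflects the finite differentiability of $\Sigma$. It can be made arbitrarily large. We have not constructed a single domain that supports products of unbounded length.

**(4) Physical states.** The states with constant scalar $\psi_p$ solve all the constraints, and the other states provide off shell deformations of them. By (7.2), a solution of the constraints is also annihilated by every higher bracket that is defined on it. We do not address a physical inner product, propagation, or the extension to $SU(2)$.

## Appendix A. Proof of Claim 3

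Suppose that $\mu\phi_{1*}S$ and $\mu'\phi_{2*}S$ have the same germ. Comparing outgoing charges shows that $\mu=\mu'$, and that $\phi=\phi_2^{-1}\phi_1$ maps each edge germ of $S$ to itself. It suffices to show that $\phi(y)=y+O(|y|^k)$, for then $\phi_*\mathsf b$ and $\mathsf b$ have the same $(k-2)$-jet.

A homogeneous polynomial of degree at most $k+1$ that vanishes on $\mathcal A$ is zero. Let $T$ be the Taylor polynomial of $\phi$ of degree $k$. Along each ray we have $\phi(y)\times y=0$, so the polynomial $T(y)\times y$ is $o(|y|^{k+1})$ there. Each of its homogeneous parts therefore vanishes on $\mathcal A$, and so $T(y)\times y\equiv0$. It follows that $T(y)=\lambda(y)\,y$ for a polynomial $\lambda$ with $\lambda(0)\ne0$.

The map $\chi\phi\chi^{-1}$ also preserves the rays. The same argument gives

$$\chi(\phi(y))\times\chi(y)=o(|y|^{k+1}).$$

Substituting $\phi=\lambda y+o(|y|^k)$ yields

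$$\lambda(1-\lambda)\;y\times Q(y)=o(|y|^{k+1}).$$

Since $y\times Q(y)$ is a nonzero homogeneous cubic, $1-\lambda$ has no terms of degree $k-2$ or less. Hence $\phi(y)=y+O(|y|^k)$. ∎

## Appendix B. Proof of Claim 4

Choose $\mu_1$ to encode $u$, and take $\mu_2=\mu_3=1$. In a chart at $x$, represent $\mathsf j$ by polynomial fields $E_l$.

Fix $l$. Since $E_l(x)\ne0$, there are flow box coordinates in which $E_l=f\,\partial_3$ with $f>0$. The Gauss law gives $\partial_3f=0$. Replacing $y^1$ by $\int f\,dy^1$ makes the density $E_l$ constant, and a linear map then makes it equal to $\mu_l\mathsf b$. Truncating the inverse chart at degree $k-1$ gives a polynomial map $\phi_l$ such that $\phi_{l*}(\mu_l\mathsf b)$ has the required jet.

Take concentric balls of radii $r_l=lr$, with $r$ small. Inside the $l$th ball, replace $c_l$ by $\mu_l\phi_{l*}S$. Join the old and new endpoints on its boundary sphere to one point of that sphere by great circle arcs, charged so as to cancel these endpoints. The old charges and the new charges each sum to zero, so the result $c'_l$ is a semianalytic cycle.

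Near $x$, the cycle $c'_l$ is at most bivalent except at $x$ and on the $l$th sphere. The three spheres are disjoint, so no other point carries three stars. This proves (i).

The cycle $c'_l-c_l$ has charge weighted length $O(r)$. The cone over it from $x$ therefore has weighted area $O(r^2)$. Stokes' theorem gives (ii) for small $r$. ∎

## Appendix C. Independence of the constraints

Every jet is attained by a global field. Indeed, every closed oriented 3-manifold admits a positive divergence free frame, by a theorem of Gromov [12, Appendix A]. Its value at a point can be adjusted by a diffeomorphism. Its higher derivatives can then be adjusted by adding a cut off curl that is small in $C^0$.

Hence, if $\alpha$ is a function on $J^r$ and $C[\alpha]=0$, then $\delta_\alpha E=0$ on $J^{r+1}$.

Fix a jet at $y=0$, a covector $\kappa\ne0$, and vectors $e_l$ with $\kappa(e_l)=0$. Adding $e_l(\kappa\cdot y)^{r+1}/(r+1)!$ to $E_l$ preserves the Gauss law and changes only the highest derivatives. Let $(\dot n,\dot\xi)$ be the derivative of $\alpha$ in the direction $e_l(\kappa\cdot y)^r/r!$. The change in $\delta_\alpha E_l$ must vanish, so

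$$\epsilon^{ijl}\kappa(E_i)\big(\dot nE_j+\delta_{r0}\,ne_j\big)+\kappa(\dot\xi)E_l-\kappa(E_l)\dot\xi+\delta_{r0}\,\kappa(\xi)e_l=0.$$

Rotate the internal frame and rescale $\kappa$ so that $\kappa(E_i)=\delta_{i3}$.

If $r\ge1$, the equation for $l=1$ gives $\dot n=\kappa(\dot\xi)=0$. The equation for $l=3$ then gives $\dot\xi=0$. The directions used span all divergence free homogeneous fields of degree $r$, because such fields are curls and powers of linear forms span the homogeneous polynomials. Thus $\alpha$ is a function on $J^{r-1}$. By induction we may assume $r=0$.

For $r=0$, take $e_1=E_1$, $e_2=-E_2$ and $e_3=0$. The equations for $l=1,2$ read

$$(n-\dot n)E_2+\big(\kappa(\dot\xi)+\kappa(\xi)\big)E_1=0,\qquad(n+\dot n)E_1+\big(\kappa(\dot\xi)-\kappa(\xi)\big)E_2=0.$$

Hence $n=0$ and $\kappa(\xi)=0$. Since the direction of $\kappa$ is arbitrary, $\alpha=0$. ∎
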